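\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\def\Aut{\operatorname{Aut}}
\def\Out{\operatorname{Out}}
\def\bB{\mathbf{B}}
\def\bP{\mathbf{P}}
\def\bU{\mathbf{U}}
\def\bK{\mathbf{K}}
\def\bS{\mathbf{S}}
\def\cM{\mathcal{M}}
\def\cC{\mathcal{C}}
\def\Q{\mathbb{Q}}

\begin{document}
\title[Automorphisms of surface braid groups]{An elementary computation of the automorphism groups of surface braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of An's theorem: if $\Sigma$ is an orientable surface of finite type with $\chi(\Sigma)<-1$ and $n\ge2$, then the extended mapping class group $\cM^*_n(\Sigma)$ is the automorphism group of both braid groups $\bP_n(\Sigma)$ and $\bB_n(\Sigma)$. One argument serves for all genera, and it uses neither Nielsen--Thurston theory nor the cohomology of configuration spaces.

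It includes a direct proof, for these surfaces and every $n\ge2$, that $\bP_n(\Sigma)$ is characteristic in $\bB_n(\Sigma)$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Sigma=\Sigma_g\setminus\mathbf{p}$ be obtained from a closed orientable surface of genus $g$ by deleting a finite, possibly empty, set $\mathbf{p}$ of {\em punctures}. Fix a set $\mathbf{z}=\{z_1,\dots,z_n\}\subset\Sigma$ of {\em marked points}. The {\em pure braid group} $\bP_n(\Sigma)$ and the {\em braid group} $\bB_n(\Sigma)$ are the fundamental groups, based at $\mathbf{z}$, of the spaces of ordered and of unordered $n$-tuples of distinct points of $\Sigma$.

We write $\cM^*(\Sigma)$ for the group of isotopy classes of all homeomorphisms of $\Sigma$, and $\cM^*_n(\Sigma)$ for the corresponding group of the pair $(\Sigma,\mathbf{z})$. Homeomorphisms may reverse the orientation, permute the punctures and permute the marked points. When $\chi(\Sigma)<0$, pushing the marked points along braids gives the Birman exact sequence \cite{Bir}, \cite[Theorem~9.1]{FM}
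\begin{equation}\label{eq:Birman}
1\longrightarrow\bB_n(\Sigma)\longrightarrow\cM^*_n(\Sigma)\longrightarrow\cM^*(\Sigma)\longrightarrow1.
\end{equation}
Thus $\cM^*_n(\Sigma)$ acts by conjugation on both braid groups, and one asks whether this accounts for all their automorphisms. Following \cite{An}, we call $\Sigma$ {\em generic} if $\chi(\Sigma)<-1$.

\subsection{Previous results}
For closed surfaces of genus at least $2$, the answer is positive by Irmak, Ivanov and McCarthy \cite{IIM} when $n\ge3$, and by Kida and Yamagata \cite{KY} when $n\ge2$. An \cite{An} settled all generic surfaces. His proof recognizes the standard generators from their centralizers, which are computed with canonical reduction systems.

The simplest earlier proof known to us is due to Chen \cite{Ch1} and requires $g\ge2$. She determines the surjections $\bP_n(\Sigma)\to\pi_1(\Sigma)$ from cup products, computed with Totaro's spectral sequence. It follows that automorphisms permute the kernels $\bU_i$ of the maps forgetting one strand. She then detects the peripheral elements of $\bU_i$ as those with invariant conjugacy class, using Kra's pseudo-Anosov maps and a theorem of Handel and Thurston. Later she classified homomorphisms to torsion-free hyperbolic groups by means of Euler classes and of commutation and lantern relations \cite{Ch2}; see also \cite{CS}. For profinite and pro-$\ell$ completions, in any genus, the invariance of the family of the $\bU_i$ is due to Mochizuki and Tamagawa \cite{MT}, and the surjections onto surface groups were classified by Sawada \cite{Sa}.

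To pass to the full braid group, one must know that $\bP_n(\Sigma)$ is characteristic. Both An and Chen quote Ivanov's work \cite{Iv} on permutation representations, which extends that of Artin \cite{Art}. The case $n=2$ and the planar case $n=4$ take further arguments in \cite{An}.

\subsection{Results}
We prove the main theorem of \cite{An} in its full generality.

\begin{thm}[{\cite[Theorem~1.3]{An}}]\label{thm:main}
If $\Sigma$ is generic and $n\ge2$, then conjugation gives isomorphisms
\[
\cM^*_n(\Sigma)\simeq\Aut(\bP_n(\Sigma)),\qquad \cM^*_n(\Sigma)\simeq\Aut(\bB_n(\Sigma)).
\]
Moreover, with $\bS_n$ the symmetric group,
\[
\Out(\bP_n(\Sigma))\simeq\bS_n\times\cM^*(\Sigma),\qquad\Out(\bB_n(\Sigma))\simeq\cM^*(\Sigma).
\]
\end{thm}

We also prove the part of \cite[Theorem~1.5]{An} on which it depends.

\begin{thm}\label{thm:char}
If $\Sigma$ is generic and $n\ge2$, then every automorphism of $\bB_n(\Sigma)$ preserves $\bP_n(\Sigma)$.
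\end{thm}

As in \cite{An, Ch1}, we restrict an automorphism to $\bU_n$ and apply the Dehn--Nielsen--Baer theorem. For the pure braid group, the intermediate statements are those of Chen, without her restriction on the genus. The simplification lies in the proofs of the three substantial steps.
\begin{enumerate}
\item A standard generator of $\bU_j$ centralizes all of $\bU_i$ but one generator, whereas a nontrivial normal subgroup of $\pi_1(\Sigma)$ needs three generators. This remark replaces both the analysis of centralizers in \cite{An} and the cohomology computation in \cite{Ch1}.
\item A single push along a simple loop moves a given nonperipheral conjugacy class, so no pseudo-Anosov map is needed.
\item Theorem~\ref{thm:char} follows by counting cosets in an intransitive subgroup of $\bS_n$. No classification of permutation representations is used, and no value of $n$ is exceptional. The idea of counting orbits in this context comes from Kolay's proof \cite{Ko} of Artin's theorem, although the orbits here are different.
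\end{enumerate}

Section~\ref{sec:prelim} lists the classical facts that we use. Section~\ref{sec:aut} reduces Theorem~\ref{thm:main} to Proposition~\ref{prop:pure} and Theorem~\ref{thm:char}. These are proved, independently of each other, in Sections~\ref{sec:pure} and~\ref{sec:char}.

\begin{rmk}
The surfaces with $\chi(\Sigma)\ge-1$ lie outside Theorem~\ref{thm:main}, and their braid groups can have additional automorphisms. They are discussed separately in \cite{An}, and we do not treat them.
\end{rmk}

\section{Braid groups and mapping class groups}\label{sec:prelim}
From now on $\Sigma$ is generic and $n\ge2$. We abbreviate $\bP=\bP_n(\Sigma)$, $\bB=\bB_n(\Sigma)$ and $\cM=\cM^*_n(\Sigma)$. Both maps and paths are composed from right to left, and $\bP\subset\bB\subset\cM$ by \eqref{eq:Birman}. The action on $\mathbf{z}$ is denoted by $\rho:\cM\to\bS_n$; its restriction to $\bB$ is onto with kernel $\bP$. We write $C_G(x)$ for the group of elements of $G$ commuting with $x$. Two braids commute whenever their motions take place in disjoint subsets of $\Sigma$.

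We use three classical properties of $\pi_1(\Sigma)$.
\begin{itemize}
\item[(S1)] The centralizer of a nontrivial element is cyclic.
\item[(S2)] A nontrivial finitely generated normal subgroup has finite index \cite{Gr}.
\item[(S3)] $\dim H_1(\Sigma;\Q)\ge1-\chi(\Sigma)\ge3$.
\end{itemize}

Put $\Sigma_{\hat i}=\Sigma\setminus\{z_j\mid j\ne i\}$. Let $e_i:\bP\to\pi_1(\Sigma,z_i)$ record the $i$-th strand, and let $\bK_i=\ker e_i$. Let $\bU_i\lhd\bP$ be the kernel of the map forgetting the $i$-th strand. The Fadell--Neuwirth fibrations \cite{FN} identify
\[
\bU_i=\pi_1(\Sigma_{\hat i},z_i),\qquad \bK_i=\bP_{n-1}(\Sigma\setminus\{z_i\}).
\]
We call the $\bU_i$ the {\em fiber subgroups} of $\bP$. Those of $\bK_i$ are the $\bU_j$ with $j\neq i$. On $\bU_i$ the map $e_i$ is the surjection induced by $\Sigma_{\hat i}\subset\Sigma$. Hence $\bU_i\not\subset\bK_i$, so the fiber subgroups are distinct. Also $\bP=\bU_i\bK_i$, so induction on the number of strands gives
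\begin{equation}\label{eq:gen}
\bP=\langle\bU_1,\dots,\bU_n\rangle,\qquad\bK_i=\langle\bU_j\mid j\ne i\rangle.
\end{equation}
Conjugation by $f\in\cM$ carries $\bU_i$ to $\bU_{\rho(f)(i)}$ by the map that $f$ induces on fundamental groups.

A {\em puncture loop} is an element of $\bU_n$ freely homotopic to a small circle, with either orientation, around a puncture of $\Sigma_{\hat n}$. These punctures are $z_1,\dots,z_{n-1}$ and the points of $\mathbf{p}$. We use the Dehn--Nielsen--Baer theorem in its based form.

\begin{thm}[{see \cite[Theorem~8.8]{FM}}]\label{thm:DNB}
The group of isotopy classes of homeomorphisms of $(\Sigma_{\hat n},z_n)$ acts faithfully on $\bU_n$. Its image in $\Aut(\bU_n)$ consists of the automorphisms preserving the set of puncture loops.
\end{thm}

The stabilizer of $z_n$ in $\cM$ is the subgroup of this group preserving the set of punctures $\{z_1,\dots,z_{n-1}\}$.

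\begin{lem}\label{lem:rigid}
The centralizer of $\bU_n$ in $\cM$ is trivial. An automorphism of $\bP$ or of $\bB$ that fixes $\bU_n$ pointwise is the identity.
\end{lem}
\begin{proof}
An element centralizing $\bU_n$ fixes $z_n$, since the fiber subgroups are distinct. It is then trivial by Theorem~\ref{thm:DNB}.

Suppose that $\phi$ fixes $\bU_n$ pointwise. For $\beta\in\bP$ and $u\in\bU_n$ we have $\phi(\beta)u\phi(\beta)^{-1}=\phi(\beta u\beta^{-1})=\beta u\beta^{-1}$. So $\beta^{-1}\phi(\beta)$ centralizes $\bU_n$, and $\phi$ fixes $\bP$ pointwise. If $\phi$ is defined on $\bB$, repeat the computation with $\beta\in\bB$ and $u\in\bP$.
\end{proof}

\section{Automorphism groups of braid groups}\label{sec:aut}
The following proposition is proved in the next section.

\begin{prop}\label{prop:pure}
Every automorphism of $\bP$ is conjugation by an element of $\cM$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
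The maps $\cM\to\Aut(\bP)$ and $\cM\to\Aut(\bB)$ are injective by Lemma~\ref{lem:rigid}, and the first is onto by Proposition~\ref{prop:pure}. An automorphism of $\bB$ preserves $\bP$ by Theorem~\ref{thm:char}, so it agrees on $\bP$ with conjugation by some $f\in\cM$. By Lemma~\ref{lem:rigid} they agree on $\bB$.

It follows that $\Out(\bB)\simeq\cM/\bB\simeq\cM^*(\Sigma)$ and $\Out(\bP)\simeq\cM/\bP$. The map $\cM\to\bS_n\times\cM^*(\Sigma)$ given by $\rho$ and \eqref{eq:Birman} has kernel $\bP$, and it is onto because $\rho(\bB)=\bS_n$.
\end{proof}

\section{Proof of Proposition~\ref{prop:pure}}\label{sec:pure}

\subsection{Outline of the proof}
To apply Theorem~\ref{thm:DNB}, we need two statements.

\begin{prop}\label{prop:fiber}
Every automorphism of $\bP$ permutes the fiber subgroups.
\end{prop}

\begin{prop}\label{prop:loops}
Let $x\in\bU_n$ be nontrivial and not a proper power in $\bU_n$. Then $x$ is a puncture loop if and only if its $\bU_n$-conjugacy class is invariant under conjugation by $\bP$.
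\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:pure}]
Let $\phi\in\Aut(\bP)$. By Proposition~\ref{prop:fiber}, after composing with conjugation by a braid we may assume that $\phi(\bU_n)=\bU_n$. Then $\phi(\bK_n)=\bK_n$ by \eqref{eq:gen}. Puncture loops are not proper powers, so Proposition~\ref{prop:loops} shows that $\phi$ preserves the set of puncture loops. Hence $\phi|_{\bU_n}$ is induced by a homeomorphism $f$ of $(\Sigma_{\hat n},z_n)$.

A puncture loop lies in $\bK_n$ exactly when it is null-homotopic in $\Sigma$, that is, when it surrounds one of $z_1,\dots,z_{n-1}$. So $f$ permutes these points and belongs to $\cM$. By Lemma~\ref{lem:rigid}, $\phi$ is conjugation by $f$.
\end{proof}

\subsection{Fiber subgroups}

\begin{lem}\label{lem:arc}
For $i\ne j$, the group $\bU_j$ has a generating set $Y$ with the following property: for each $y\in Y$, the group $\bU_i$ is generated by $C_{\bU_i}(y)$ and one more element.
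\end{lem}
\begin{proof}
In $\Sigma_g$, draw a standard system of $2g$ nonseparating simple loops at $z_j$, and an arc from $z_j$ to each point of $(\mathbf{z}\cup\mathbf{p})\setminus\{z_i,z_j\}$. Choose them to meet only at $z_j$, with complement an open disc containing $z_i$. If $\alpha$ is one of the loops, let $y_\alpha\in\bU_j$ be its class. If $\alpha$ is one of the arcs, let $y_\alpha$ run along $\alpha$, circle its endpoint and return. These elements generate $\bU_j$, because $z_i$ is a puncture of $\Sigma_{\hat j}$.

The motion $y_\alpha$ can be performed arbitrarily close to $\alpha$, so it commutes with the image of $\pi_1(\Sigma_{\hat i}\setminus\alpha,z_i)$ in $\bU_i$. In $\Sigma_{\hat i}$, the interior of $\alpha$ is a nonseparating arc with both ends at punctures. By van Kampen's theorem, $\bU_i$ is generated by that image and a loop crossing $\alpha$ once.
\end{proof}

\begin{lem}\label{lem:onto}
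Every surjective homomorphism $\theta:\bP\to\pi_1(\Sigma)$ is trivial on some $\bK_j$.
\end{lem}
\begin{proof}
By \eqref{eq:gen} there is $j$ with $\theta(\bU_j)\ne1$. Given $i\ne j$, take $Y$ from Lemma~\ref{lem:arc} and $y\in Y$ with $\theta(y)\ne1$. By (S1), $\theta(C_{\bU_i}(y))$ is cyclic. So the normal subgroup $\theta(\bU_i)$ of $\pi_1(\Sigma)$ is generated by two elements. By (S3) it does not span $H_1(\Sigma;\Q)$, so it has infinite index, and by (S2) it is trivial. Thus $\theta(\bK_j)=1$ by \eqref{eq:gen}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fiber}]
Let $\phi\in\Aut(\bP)$ and fix $k$. Applying Lemma~\ref{lem:onto} to $e_k\phi$ gives $j$ with $\phi(\bK_j)\subset\bK_k$. Applying it to $e_j\phi^{-1}$ gives $l$ with
\[
\bK_l\subset\phi(\bK_j)\subset\bK_k.
\]
Since $\bU_k\not\subset\bK_k$, we must have $l=k$. Hence $\phi$ permutes $\bK_1,\dots,\bK_n$.

Now use induction on the number of strands, for all generic surfaces at once; with one strand the statement is trivial. Given $i$, choose $j\ne i$. After composing with conjugation by a braid, $\phi$ preserves $\bK_j=\bP_{n-1}(\Sigma\setminus\{z_j\})$. The surface $\Sigma\setminus\{z_j\}$ is generic, so $\phi(\bU_i)$ is a fiber subgroup of $\bK_j$, and therefore of $\bP$.
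\end{proof}

\subsection{Puncture loops}

\begin{proof}[Proof of Proposition~\ref{prop:loops}]
Write $S=\Sigma_{\hat n}$. Pure braids preserve the orientation and each puncture of $S$, so they fix the conjugacy class of every puncture loop.

Suppose that $x$ is not a puncture loop, and give $S$ a complete hyperbolic metric of finite area. As $x$ is not a proper power, it is not parabolic, so it is represented by a closed geodesic. Since $\chi(S)\le-3$, finitely many simple closed geodesics cut $S$ into discs and once-punctured discs. The geodesic of $x$ must cross one of them, say $c$.

Let $c'$ be a curve that cobounds with $c$ an annulus whose only puncture is $z_1$. It is not isotopic to $c$, because $S$ is not a once-punctured torus. Pushing $z_1$ around this annulus, along a loop missing $z_n$, gives an element of $\bU_1$. It acts on free homotopy classes in $S$ as the product of Dehn twists $T=T_cT_{c'}^{-1}$ \cite[Fact~4.7]{FM}. If $c'$ is inessential, discard it and its trivial twist; otherwise make it geodesic. We take $T$ to be the identity outside thin disjoint collars of these one or two geodesics. We show that $T$ moves the conjugacy class of $x$.

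The lifted collars cut the universal cover $\mathbb{H}^2$ into regions. Form the tree with a vertex for each region and an edge for each lifted collar. The collars whose core geodesics cross the axis of $x$ form a line $L$ in this tree, along which $x$ is a nontrivial translation.

If $T$ fixed the conjugacy class of $x$, some lift $\widetilde T$ would commute with $x$. It would then preserve $L$ and act on it by a translation. So for some $m>0$ and $k\in\mathbb{Z}$, the lift $\tau=\widetilde T^mx^k$ of $T^m$ would fix every vertex and edge of $L$. On each region of $L$, the map $\tau$ covers the identity and hence agrees with a deck transformation. This deck transformation preserves the two adjacent collars of $L$, and so two distinct geodesics, which forces it to be trivial. Thus $\tau$ is the identity on both boundary lines of a lifted collar. This is impossible for a lift of a nonzero power of a Dehn twist.
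\end{proof}

\section{Proof of Theorem~\ref{thm:char}}\label{sec:char}
We first recall the standard generators. Let $J\subset\Sigma$ be an arc from $z_1$ to $z_n$ through the marked points in order, and let $\sigma_i$ be the half twist along its segment from $z_i$ to $z_{i+1}$. These satisfy the {\em braid relations}
\[
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\qquad\sigma_i\sigma_j=\sigma_j\sigma_i\quad(|i-j|>1).
\]
Let $\cC$ be a family of oriented simple closed curves missing $J$, consisting of a standard pair on each of the $g$ handles and a small circle around each puncture. Each member of $\cC$ meets at most one other member.

For $c\in\cC$, a {\em $c$-braid} is a braid freely homotopic to the loop of unordered configurations in which one point runs around $c$ while the others rest on $J$. The $c$-braids form one conjugacy class of $\bB$.

The surface group $\bU_1$ has standard generators $x_c$, for $c\in\cC$, and $A_2,\dots,A_n$. Here $x_c$ is a $c$-braid given by a loop meeting $J$ only at $z_1$, so it commutes with $\sigma_2,\dots,\sigma_{n-1}$. The loop $A_j$ surrounds $z_j$ and is conjugate to $\sigma_1^2$ in $\langle\sigma_1,\dots,\sigma_{n-1}\rangle$. By \eqref{eq:gen}, $\bB$ is generated by the $x_c$ and the $\sigma_i$, and $\bP$ is the normal closure in $\bB$ of the $x_c$ and $\sigma_1^2$. In $H_1(\bB;\Q)$ all the $\sigma_i$ have the same class, and the surface relation of $\bU_1$ expresses $2(n-1)[\sigma_1]$ in terms of the $[x_c]$. Hence the $[x_c]$ span $H_1(\bB;\Q)$.

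\begin{lem}\label{lem:commute}
If $c,d\in\cC$ are disjoint, there are a $c$-braid $x$ and a $d$-braid $y$ such that $x$ commutes with $\sigma_2,\dots,\sigma_{n-1}$, and $y$ commutes with $x,\sigma_1,\dots,\sigma_{n-2}$.
\end{lem}
\begin{proof}
Cut $\Sigma$ along $J$, $c$ and $d$, and discard any once-punctured disc bounded by $c$ or $d$. The result is connected, and an arc between two different boundary components does not separate it. So there are disjoint arcs from $z_1$ to $c$ and from $z_n$ to $d$ whose interiors miss $J\cup c\cup d$. Let $x$ move $z_1$ along the first arc, around $c$ and back, and let $y$ move $z_n$ in the same way around $d$. All the required commutations follow from disjointness.
\end{proof}

The strands of a braid add up to a $1$-cycle in $\Sigma$. This defines a homomorphism $h:\bB\to H_1(\Sigma;\Q)$ whose image spans the target. For $\beta\in\bP$ we have $h(\beta)=\sum_i[e_i(\beta)]$.

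\begin{lem}\label{lem:transitive}
Let $\beta\in\bB$ with $h(\beta)\ne0$. If $\rho(C_{\bB}(\beta))$ is transitive on $\{1,\dots,n\}$, then $h(C_{\bB}(\beta))\subset\Q\, h(\beta)$.
\end{lem}
\begin{proof}
Conjugation by $\gamma\in\bB$ permutes the homology classes of the strands of a pure braid according to $\rho(\gamma)$. By transitivity, all strands of $\beta^{n!}$ have the same class $v$, and $nv=n!\,h(\beta)\ne0$. Let $\gamma\in C_{\bB}(\beta)$. By (S1), $e_i(\gamma^{n!})$ and $e_i(\beta^{n!})$ lie in a common cyclic group, so $[e_i(\gamma^{n!})]\in\Q v$. Summing over $i$ gives $h(\gamma)\in\Q v$.
\end{proof}

\begin{lem}\label{lem:index}
Let $s_1,\dots,s_k$ be elements of a group that satisfy the braid relations. If a subgroup $G$ contains $s_1,\dots,s_{k-1}$ but not $s_k$, then $G$ has index at least $k+1$ in $\langle G,s_k\rangle$.
\end{lem}
\begin{proof}
Consider the cosets $v_{k+1}=G$ and $v_j=s_js_{j+1}\cdots s_kG$ for $1\le j\le k$. The element $s_l$ fixes $v_j$ whenever $l\notin\{j-1,j\}$. Indeed, for $l<j-1$ it commutes with $s_j\cdots s_k$ and lies in $G$, while for $l>j$ we have $s_l(s_j\cdots s_k)=(s_j\cdots s_k)s_{l-1}$.

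Suppose that $v_i=v_j$ with $i<j$. This coset is then fixed by every $s_l$, except possibly when $l=i=j-1$. In that case it is fixed as well, since $s_iv_{i+1}=v_i$. But $G$ lies in its orbit under $\langle s_1,\dots,s_k\rangle$, and $s_kG\ne G$. This contradiction shows that the $k+1$ cosets are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $\phi\in\Aut(\bB)$. Consider the surjection $\psi=\rho\phi:\bB\to\bS_n$ and put $s_i=\psi(\sigma_i)$. We show that $s_1^2=1$ and that $\psi(x_c)=1$ for every $c\in\cC$. Then $\phi(\bP)\subset\bP$, and equality holds because both subgroups have index $n!$.

\smallskip
\noindent{\em Step 1: $s_k$ and $s_{k+1}$ do not commute, for $1\le k\le n-2$.}
This is a standard argument; compare \cite[Section~2.2]{BGG}. If they commute, the braid relation makes them equal. Conjugation by $\sigma_1\cdots\sigma_{n-1}$ shifts the indices, so all the $s_i$ are equal. Their common value $s_2$ commutes with every $\psi(x_c)$, so it is central in $\bS_n$, and hence trivial as $n\ge3$. Therefore $\psi(\bU_1)=\psi(\bU_2)=\bS_n$. On the other hand,
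\[
[\bU_1,\bU_2]\subset\bU_1\cap\bU_2\subset\ker\bigl(e_1|_{\bU_1}\bigr).
\]
This kernel is normally generated by $A_2,\dots,A_n$, which $\psi$ kills. So $\bS_n$ is abelian, a contradiction.

\smallskip
\noindent{\em Step 2: intransitive subgroups.}
The vectors $h\phi(x_c)$ span $H_1(\Sigma;\Q)$. By (S3), there is a set $\mathcal{D}\subset\cC$ of three curves for which they are linearly independent. Every member of $\cC$ is disjoint from some member of $\mathcal{D}$.

Let $y$ be a $d$-braid with $d\in\mathcal{D}$, and choose $d'\in\mathcal{D}$ disjoint from $d$. By Lemma~\ref{lem:commute} and conjugation, $y$ commutes with a $d'$-braid $y'$. The vectors $h\phi(y)$ and $h\phi(y')$ are independent. By Lemma~\ref{lem:transitive}, the group $\psi(C_{\bB}(y))=\rho(C_{\bB}(\phi(y)))$ is intransitive. If one of its orbits has size $a$, then $0<a<n$ and
\begin{equation}\label{eq:small}
|\psi(C_{\bB}(y))|\le a!\,(n-a)!\le(n-1)!.
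\end{equation}

\smallskip
\noindent{\em Step 3: counting.}
Given $c\in\cC$, choose $d\in\mathcal{D}$ disjoint from $c$, and take $x,y$ from Lemma~\ref{lem:commute}. Put
\[
G_k=\langle\psi(x),s_1,\dots,s_{k-1}\rangle,\qquad1\le k\le n-1.
\]
For $k\le n-2$ the element $s_{k+1}$ centralizes $G_k$, so $s_k\notin G_k$ by Step~1. Hence $[G_{k+1}:G_k]\ge k+1$ by Lemma~\ref{lem:index}. Since $G_{n-1}\subset\psi(C_{\bB}(y))$, the bound \eqref{eq:small} gives
\[
(n-1)!\ \ge\ |G_{n-1}|\ =\ |G_1|\prod_{k=1}^{n-2}[G_{k+1}:G_k]\ \ge\ |G_1|\,(n-1)!.
\]
Equality must hold throughout. Thus $G_1=1$, so $\psi$ kills $x$ and its conjugate $x_c$. If $n\ge3$ we also get $|G_2|=2$, so $s_1^2=1$. If $n=2$, then $s_1^2=1$ because $s_1\in\bS_2$.
\end{proof}

\end{document}
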